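\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\newcommand{\A}{\mathsf{A}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\V}{\mathcal{V}}
\title{A Faster Method for Computing the Partition Function\\ of the Two-Dimensional One-Component Plasma,\\ and the Link Between Its Two Recurrence Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The two-dimensional one-component plasma is a classical gas of $n$ equal charges with logarithmic repulsion in a neutralizing background. At an even coupling, $\Gamma=4p$ or $4p+2$, its partition function is a finite sum over the coefficients of a power of the Vandermonde determinant. These coefficients obey two systems of linear equations, one from Jack polynomials and one from a chain of fermions. We give the explicit transformation between the two systems for every $n$ and every even $\Gamma\ge4$, which was left open by Mora Grimaldo and T\'ellez. We then derive a third exact method which does not list the coefficients. With $\Lambda_p=(p+1)^{p+1}/p^p$, it needs $\Lambda_p^n$ operations, whereas the sum has $\Lambda_{2p}^n$ terms, both up to powers of $n$. For $\Gamma=6$, the norm of the Laughlin state at filling $1/3$, this replaces $6.75^n$ by $4^n$. For $\Gamma=4$ and $8$, a determinant and a Pfaffian of commuting operators lower the cost further, to $2.62^n$ and $3.63^n$.
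\end{abstract}

\section{Introduction}

In the two-dimensional one-component plasma (2dOCP), $n$ point charges $q$ repel each other through the potential $-q^2\ln|z-z'|$ and move in a rigid background of opposite charge. The temperature enters through the coupling $\Gamma=q^2/(k_BT)$. On a disk, and on a sphere after stereographic projection, the configurational integral is a known constant times
\begin{equation}
Q_n=\frac1{n!}\int\prod_{s=1}^n g(|z_s|)\,d^2z_s\;|\Delta_n|^{\Gamma},
\qquad \Delta_n=\prod_{1\le s<t\le n}(z_s-z_t).
\label{Q}
\end{equation}
For the soft disk of radius $R$ one has $g(r)=e^{-\Gamma nr^2/2R^2}$, and the hard disk is obtained by cutting this function at $r=R$. For the sphere, $g(r)=[1+r^2/(4R^2)]^{-2-(n-1)\Gamma/2}$. Throughout, $\Gamma=2\gamma$ with $\gamma\geq2$ an integer, and
\begin{equation}
p=\lfloor\gamma/2\rfloor,\qquad M=\gamma(n-1),\qquad \Lambda_p=\frac{(p+1)^{p+1}}{p^p}.
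\end{equation}
Then $Q_n$ is the squared norm of the Laughlin state at filling $1/\gamma$. It depends on $g$ only through the moments
\begin{equation}
w_a=\int d^2z\,|z|^{2a}g(|z|),\qquad a=0,\dots,M,
\end{equation}
which we regard as given.

At $\Gamma=2$ the integral (\ref{Q}) factorizes \cite{jancovici}. At the higher even couplings it is computed either by expanding $\Delta_n^\gamma$ as a Jack polynomial \cite{bh,br,tf} or through the Grassmann representation of \v{S}amaj and Percus \cite{sp,samaj}. Mora Grimaldo and T\'ellez \cite{mt} proved that both lead to the same sum. They conjectured that the recurrence relation of the first method is a linear combination of the relations of the second. They verified this in an example, and asked for the explicit transformation for arbitrary $\gamma$ and $n$.

Both methods go through the list of expansion coefficients. The length of this list has limited exact computations to $n\le14$ in \cite{tf}, and to $n\le16$ in the study of Laughlin states in \cite{hcrb}. Later work gave an operator solution of the Jack recurrence \cite{dmer} and a recursion in the number of particles \cite{cs}. There are also matrix product forms of $\Delta_n^\gamma$ built from a free boson \cite{zm,sw}, which are truncated in numerical use. We know of no earlier exact method for the plasma with a proven cost exponentially smaller than the number of coefficients.

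We obtain three results. Operation counts refer to arithmetic operations, with $\gamma$ fixed.
\begin{enumerate}
\item For all $\gamma$ and $n$, the two systems of relations are explicit linear combinations of each other (Section~\ref{link}).
\item For every $\gamma\ge2$ and every radial weight, $Q_n$ can be computed exactly in $O(n^7\Lambda_p^n)$ operations (Section~\ref{third}). The sum used by the two known methods has $\Lambda_{2p}^n$ terms, up to a power of $n$. The ratio $\Lambda_{2p}/\Lambda_p$ exceeds $3/2$ and tends to $2$.
\item At $\Gamma=4$ and $\Gamma=8$, $O(n^5\,2.62^n)$ and $O(n^5\,3.63^n)$ operations are enough (Section~\ref{special}). For $\Gamma=4$, this exponential rate can also be deduced from a theorem of Brand and Pratt \cite{bp} on Hankel determinants.
\end{enumerate}
Table~\ref{tab} compares the rates.

\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|c|}
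\hline
$\Gamma$ & 4 & 6 & 8 & 10 & 12 & 14 & 16\\
\hline
Terms in the sum, $\Lambda_{2p}$ & 6.75 & 6.75 & 12.21 & 12.21 & 17.65 & 17.65 & 23.09\\
Section \ref{third}, $\Lambda_p$ & 4 & 4 & 6.75 & 6.75 & 9.48 & 9.48 & 12.21\\
Section \ref{special} & 2.62 & & 3.63 & & & & \\
\hline
\end{tabular}
\caption{Base of the exponential growth in $n$ of the cost of computing $Q_n$.}
\label{tab}
\end{table}

\section{The two known methods for $\Gamma=2\gamma$}

Write $\Delta_n^\gamma=\sum_i c_i z^i$, with $i=(i_1,\dots,i_n)$, $z^i=\prod_s z_s^{i_s}$ and $|i|=\sum_si_s$. Let $\delta=(n-1,\dots,1,0)$, and let $\kappa=\gamma\delta$ be the root partition, for which $c_\kappa=1$. The array $c$ has the properties
\begin{equation}
c_i=0\ \text{ unless }\ 0\le i_s\le M\ \text{ and }\ |i|=|\kappa|,
\qquad c_{\dots a\dots b\dots}=(-1)^\gamma c_{\dots b\dots a\dots}.
\label{array}
\end{equation}
The angular integrations in (\ref{Q}) give
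\begin{equation}
Q_n=\sum_{\mu_1\ge\dots\ge\mu_n}c_\mu^2\prod_{a=0}^M\frac{w_a^{\lambda_a}}{\lambda_a!},
\label{sum}
\end{equation}
where $\lambda_a$ is the number of parts of $\mu$ equal to $a$, that is, the occupation of the orbital $a$. We denote by $\epsilon_{st}$ the vector with $+1$ in position $s$, $-1$ in position $t$ and zeros elsewhere.

\subsection{The first method}

A partition is called admissible if it is dominated by $\kappa$ and, for odd $\gamma$, has distinct parts. Only admissible partitions contribute to (\ref{sum}). The Jack recurrence \cite{macdonald,br,tf} reads $J(\rho)=0$, where
\begin{align}
J(\rho)&=(e_\rho-e_\kappa)c_\rho-(\gamma-1)\sum_{s<t}\sum_{r\ge1}(\rho_s-\rho_t+2r)\,c_{\rho+r\epsilon_{st}}
&&(\gamma\text{ even}),\label{Jeven}\\
J(\rho)&=(e^F_\rho-e^F_\kappa)c_\rho-\gamma\sum_{s<t}\sum_{r\ge1}(\rho_s-\rho_t)\,c_{\rho+r\epsilon_{st}}
&&(\gamma\text{ odd}).\label{Jodd}
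\end{align}
Here $e_\rho=\sum_s\rho_s[\rho_s+(\gamma-1)s]$ and $e^F_\rho=\sum_s\rho_s(\rho_s+\gamma s)$.\footnote{In \cite{tf,mt} the coefficient of $s$ in $e^F$ is written $2(1-1/\alpha)$. At that place $\alpha$ has to be read as $-2/(\gamma-2)$, the parameter of the symmetric factor $\Delta_n^{\gamma-1}$. The value $-2/\gamma$ gives the wrong sign for $c_{2,1}$ at $n=2$, $\gamma=3$.} The reordering signs are contained in (\ref{array}). Since $\gamma s=\gamma n-\kappa_s$,
\begin{equation}
e^F_\rho-e^F_\kappa=-\rho\cdot(\kappa-\rho),\qquad
e_\rho-e_\kappa=-(\rho+\delta)\cdot(\kappa-\rho).
\label{diag}
\end{equation}
For an admissible $\rho\neq\kappa$, the partial sums of $\kappa-\rho$ are nonnegative and not all zero, and the total is zero. The scalar product of $\kappa-\rho$ with a strictly decreasing vector is therefore positive. Hence the coefficient of $c_\rho$ in $J(\rho)$ does not vanish.

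\subsection{The second method}

From the anticommutation of the Grassmann variables, \v{S}amaj \cite{samaj} obtained the relations
\begin{equation}
S_{st}(i;P)\equiv\sum_{r\in\mathbb Z}P(r)\,c_{i+r\epsilon_{st}}=0,\qquad \deg P\le\gamma-1 .
\label{S}
\end{equation}
The choices $P(r)=(i_s-i_t+2r)^x$, $0\le x\le\gamma-1$, form a basis of these polynomials and give the equations studied in \cite{mt}. The relations express that $\sum_ic_iz^i$ is divisible by $(z_s-z_t)^\gamma$. For $\gamma=3$ they go back to Di Francesco, Gaudin, Itzykson and Lesage \cite{dgil}.

\subsection{The number of terms}

For odd $\gamma$, subtract $\delta$ from each admissible partition. For both parities, the admissible partitions then correspond to the partitions dominated by $\ell\delta$, with $\ell=2p$. Their number is at most $\binom{\ell(n-1)+n}{n}$. The usual cyclic shift argument shows that this is sharp up to a power of $n$.

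Take $0\le a_1\le\dots\le a_n\le\ell(n-1)$ with sum $\ell n(n-1)/2$. By the unimodality of the Gaussian binomial coefficients \cite{stanley}, there are at least $\binom{\ell(n-1)+n}{n}/(\ell n(n-1)+1)$ such sequences. Extend the sequence by $a_{s+n}=a_s+\ell n$. The numbers $a_s-\ell(s-1)$ are periodic, with zero sum over a period. Choose $h\in\{0,\dots,n-1\}$ so that the sum of the first $h$ of them is smallest. Then $a_{s+h}-\ell h$, $s=1,\dots,n$, are the parts of a partition dominated by $\ell\delta$, and each such partition arises at most $n$ times. By Stirling's formula, the number of admissible partitions is $\Lambda_{2p}^n$ up to a power of $n$.

\section{The link between the two recurrence relations}\label{link}

In this section $c$ is an array of unknowns subject only to (\ref{array}), so that $J$ and $S$ are linear forms. We pass from one to the other through the auxiliary forms
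\begin{equation}
E_s(\rho)=(\rho_s-\kappa_s)c_\rho-\gamma\sum_{t>s}\sum_{r\ge1}c_{\rho+r\epsilon_{st}}+\gamma\sum_{t<s}\sum_{r\ge1}c_{\rho+r\epsilon_{ts}},
\label{E}
\end{equation}
defined for all $\rho\in\mathbb Z^n$ with $|\rho|=|\kappa|$. Put $F=\sum_ic_iz^i$ and $D_s=z_s\partial/\partial z_s$. Rational functions will be expanded as formal series in the ratios $z_t/z_s$ with $s<t$. Then $E_s(\rho)$ is the coefficient of $z^\rho$ in
\begin{equation}
\mathcal E_s=D_sF-\gamma\sum_{t\ne s}\frac{z_s}{z_s-z_t}\,F .
\end{equation}
This series vanishes for $F=\Delta_n^\gamma$. For odd $\gamma$, that is the known fact that $\Delta_n^\gamma$ is annihilated by Dunkl operators \cite{djo}.

\subsection{From the first-order forms to the Jack recurrence}

We claim that
\begin{align}
J(\rho)&=\sum_s\rho_sE_s(\rho)&&(\gamma\text{ odd}),\label{JEodd}\\
J(\rho)&=\sum_s(\rho_s-s)E_s(\rho)+\sum_{s<t}\sum_{r\ge1}\big[E_s-E_t\big](\rho+r\epsilon_{st})&&(\gamma\text{ even}).\label{JEeven}
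\end{align}
The first identity follows at once from (\ref{Jodd}), (\ref{diag}) and (\ref{E}).

For the second, let $\omega_s=\frac12\sum_{t\ne s}(z_s+z_t)/(z_s-z_t)$, so that $\mathcal E_s=(D_s-\gamma\omega_s-M/2)F$. We have $\sum_s\omega_s=0$ and $\sum_sD_sF=(nM/2)F$, hence $\sum_s\mathcal E_s=0$. The function $\hat\Delta=\Delta_n\prod_sz_s^{-(n-1)/2}$ satisfies $D_s\hat\Delta=\omega_s\hat\Delta$. It is an eigenfunction of $\sum_sD_s^2$, because its monomials differ only by permutations. Thus $\sum_s[(D_s\omega_s)+\omega_s^2]$ is a constant, and
\begin{equation}
\sum_s(D_s+\omega_s)\mathcal E_s=\Big[\sum_sD_s^2+(1-\gamma)\sum_s\omega_sD_s-\text{const}\Big]F .
\label{second}
\end{equation}
For any series $X_1,\dots,X_n$,
\begin{equation}
\sum_s\omega_sX_s=\sum_s\Big(\frac{n+1}2-s\Big)X_s+\sum_{s<t}\sum_{r\ge1}\Big(\frac{z_t}{z_s}\Big)^r(X_s-X_t).
\end{equation}
We use this on both sides of (\ref{second}) and extract the coefficient of $z^\rho$. The left side gives the right side of (\ref{JEeven}), in which only finitely many terms are nonzero. The right side gives (\ref{Jeven}), with some constant in place of $e_\kappa$. Taking $F=\Delta_n^\gamma$ and $\rho=\kappa$ shows that this constant is $e_\kappa$.

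\subsection{From \v{S}amaj's relations to the first-order forms}

Define a polynomial of degree $\gamma-1$ and its two halves,
\begin{equation}
B(x)=\frac{(x+1)\cdots(x+\gamma-1)}{(\gamma-1)!},\qquad
B^+(x)=B(x)\,\mathbf 1_{x\ge0},\qquad B^-(x)=-B(x)\,\mathbf 1_{x<0}.
\end{equation}
The integers $B^+(x)$ and $B^-(x)$ are the coefficients of $y^x$ in the expansions of $(1-y)^{-\gamma}$ at $y=0$ and at $y=\infty$. Note that $B^+-B^-=B$, and that $B^-(x)=0$ for $x>-\gamma$.

Fix $s$ and $\rho$, and put $m=M-\rho_s$. In this subsection $t$ and $t'$ run over the labels other than $s$, and $r=(r_t)$, $j=(j_t)$ are integer vectors. Write $c[r]$ for the unknown with index $\rho+\sum_tr_t\epsilon_{st}$. Its $s$-th index is $\rho_s+|r|$, so
\begin{equation}
c[r]=0\quad\text{unless}\quad m-M\le|r|\le m.
\label{slab}
\end{equation}
Now set
\begin{equation}
\mathcal S_{t}(j)=\sum_r\ \prod_{t'<t}B^-(r_{t'}-j_{t'})\prod_{t'>t}B^+(r_{t'}-j_{t'})\;B(r_t-j_t)\,c[r].
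\label{block}
\end{equation}
For fixed values of the $r_{t'}$ with $t'\neq t$, the sum over $r_t$ is a form $S_{st}$ with $P(x)=B(x-j_t)$. So (\ref{block}) is a finite combination of \v{S}amaj's forms whose multipliers are signed products of binomial coefficients. With $x_+=\max(x,0)$ and $\pi_j=\prod_t(-1)^{j_t}\binom{\gamma}{j_t}$, we shall prove that
\begin{equation}
E_s(\rho)=-\sum_{j\in\{0,\dots,\gamma\}^{n-1}}\pi_j\Big[(|j|-m)_+\sum_{t<s}\mathcal S_t(j)+(m-|j|)_+\sum_{t>s}\mathcal S_t(j)\Big].
\label{ES}
\end{equation}

Let $\Pi=\prod_t(1-z_t/z_s)^\gamma=\sum_j\pi_j\prod_t(z_t/z_s)^{j_t}$. Then $\mathcal E_s=\Pi\,(D_s-M)(F/\Pi)$. For $1\le\tau\le n+1$ define
\begin{equation}
h_\tau(j)=\sum_r\prod_{t<\tau}B^-(r_t-j_t)\prod_{t\ge\tau}B^+(r_t-j_t)\,c[r].
\end{equation}
With our convention for expansions, $h_s(j)=h_{s+1}(j)$ is the coefficient of $F/\Pi$ at the exponent $\rho+\sum_tj_t\epsilon_{st}$. Consequently
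\begin{equation}
E_s(\rho)=\sum_j\pi_j\,(|j|-m)\,h_s(j).
\label{Eh}
\end{equation}
Since $B^+-B^-=B$, we have $h_t(j)-h_{t+1}(j)=\mathcal S_t(j)$ for $t\ne s$.

If $|j|>m$, every term of $h_1(j)$ has $|r|\ge|j|>m$ and vanishes by (\ref{slab}). Hence $h_s(j)=-\sum_{t<s}\mathcal S_t(j)$. If $|j|<m$, every term of $h_{n+1}(j)$ has $|r|\le|j|-M<m-M$ and vanishes as well. Hence $h_s(j)=\sum_{t>s}\mathcal S_t(j)$. The terms with $|j|=m$ are absent from (\ref{Eh}), and (\ref{ES}) follows.

Equations (\ref{JEodd}), (\ref{JEeven}) and (\ref{ES}) are the transformation asked for in \cite{mt}. All the multipliers are integers, and they do not require any knowledge of the coefficients of $\Delta_n^\gamma$.

\subsection{The inverse transformation}

Restrict the unknowns to admissible partitions, as the first method does. After reordering indices, $J(\rho)=d_\rho c_\rho-\sum_{\sigma>\rho}N_{\rho\sigma}c_\sigma$. The numbers $N_{\rho\sigma}$ are read from (\ref{Jeven}) or (\ref{Jodd}), and $d_\rho\ne0$ for $\rho\ne\kappa$ is given by (\ref{diag}). Let $\hat c$ be the true coefficients. The array $c-c_\kappa\hat c$ vanishes at $\kappa$ and gives the same values of $J$ as $c$. Iterating the triangular system,
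\begin{equation}
c_\rho-c_\kappa\hat c_\rho=\sum_{l\ge0}\ \sum_{\rho=\sigma_0<\dots<\sigma_l<\kappa}
\frac{N_{\sigma_0\sigma_1}\cdots N_{\sigma_{l-1}\sigma_l}}{d_{\sigma_0}\cdots d_{\sigma_l}}\,J(\sigma_l).
\label{inverse}
\end{equation}
Every form (\ref{S}) vanishes on $\hat c$. It is therefore unchanged when each $c_\rho$ is replaced by the right side of (\ref{inverse}), which writes it as a combination of the $J$'s.

\section{A third method}\label{third}

We now evaluate (\ref{sum}) one orbital at a time. We first write $c_\mu$ as a product of matrices which can be applied quickly. We then use this product for one of the two factors in $c_\mu^2$, and its mirror image for the other.

\subsection{Removing one particle}

To treat both parities together, write
\begin{equation}
\gamma=2\theta+1+\eta,\qquad \eta\in\{0,1\},\qquad \theta+\eta=p .
\end{equation}
Let $\V_k$ be the space of polynomials $\Phi=\Delta_k^{2\theta}\varphi$ in $k$ variables such that $\varphi$ is an antisymmetric polynomial and $\Delta_k^\eta\Phi$ has degree at most $M$ in each variable. The space $\V_0$ consists of the constants. Define $T_a:\V_k\to\V_{k-1}$ by
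\begin{equation}
\sum_au^a\,T_a\Phi=\Phi(u,z_2,\dots,z_k)\prod_{t=2}^k(u-z_t)^\eta .
\label{T}
\end{equation}
Then $\Delta_{k-1}^\eta T_a\Phi$ is the coefficient of $z_1^a$ in $\Delta_k^\eta\Phi$. Thus $T_a$ annihilates a particle in the orbital $a$, as in \cite{cs}, and
\begin{equation}
c_{i_1,\dots,i_n}=T_{i_n}\cdots T_{i_1}\Delta_n^{2\theta+1}.
\label{cT}
\end{equation}

If we remove the particles from the highest orbital down, only the coefficients $\Phi_i$ with all indices below some $m$ are still needed. We shall keep fewer than these, namely those in the \emph{window}
\begin{equation}
m>i_1>\dots>i_k\ge\theta(k-1).
\label{window}
\end{equation}
Let $W(m,k)$ be the vector space with these coordinates, and let $P_m:\V_k\to W(m,k)$ be the map that reads them off. The window has length $m-\theta(k-1)$, and
\begin{equation}
\dim W(m,k)=\binom{m-\theta(k-1)}{k},
\label{dim}
\end{equation}
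understood as zero if the length is less than $k$. The number (\ref{dim}) is the one proposed by Hermanns, Chandran, Regnault and Bernevig \cite{hcrb}, on numerical evidence, for the levels of the orbital entanglement spectrum. We do not rely on their conjecture.

Discarding the coordinates with $i_1=m-1$ defines a map $\R:W(m,k)\to W(m-1,k)$, and $P_{m-1}=\R P_m$. The next two subsections prove the corresponding statement for the removal of a particle.

\emph{For $1\le m\le M+1$ and $1\le k\le n$ there is a linear map $\A:W(m,k)\to W(m,k-1)$ such that}
\begin{equation}
P_mT_{m-1}=\A P_m\quad\text{on }\V_k .
\label{A}
\end{equation}
\emph{Either $\A=0$, or $\A$ and its transpose can each be applied to a vector with a number of operations}
\begin{equation}
O\bigg(n^4\binom{m-\theta(k-1)+p}{k-1}\bigg).
\label{costA}
\end{equation}

\subsection{Recovering the coefficients below the window}\label{recover}

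On Laurent polynomials in $z_1,\dots,z_k$ consider the trigonometric Dunkl operator \cite{heckman,cherednik}
\begin{equation}
Y=D_1+\frac\theta2\sum_{t=2}^k\big[(1+X_t)+\chi_t(1-X_t)\big],\qquad \chi_t=\frac{z_1+z_t}{z_1-z_t},
\end{equation}
where $X_t$ exchanges $z_1$ and $z_t$. It commutes with the permutations of $z_2,\dots,z_k$. Summing a geometric series gives
\begin{equation}
Yz^\beta=\big(\beta_1+\theta\,\#\{t\ge2:\beta_t\le\beta_1\}\big)z^\beta+\theta\!\!\sum_{t:\,\beta_t<\beta_1}\!\!z^{X_t\beta}
+\theta\sum_{t\ge2}\operatorname{sgn}(\beta_1-\beta_t)\sum_{\beta'}z^{\beta'} .
\label{Ymono}
\end{equation}
In the last sum, $\beta'$ is obtained from $\beta$ by replacing $(\beta_1,\beta_t)$ with a pair of integers that has the same sum and lies strictly between $\beta_1$ and $\beta_t$. Order the exponents by $\sum_s\beta_s^2$, and then by $\beta_1$. All the off-diagonal terms of (\ref{Ymono}) come earlier than $\beta$, and their entries stay between the least and the greatest entry of $\beta$.

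We recall why $Y$ is self-adjoint for the scalar product $\langle f,h\rangle$, defined as the average of $\bar fh|\Delta_k|^{2\theta}$ over the torus $|z_s|=1$. For $\theta=0$ this is clear. For $\theta\ge1$ we have $D_1|\Delta_k|^{2\theta}=\theta\sum_t\chi_t|\Delta_k|^{2\theta}$, and an integration by parts gives
\[
\langle f,D_1h\rangle-\langle D_1f,h\rangle=-\theta\sum_t\langle f,\chi_th\rangle .
\]
On the torus $\chi_t$ is imaginary and odd under $X_t$, so
\[
\langle f,\chi_t(1-X_t)h\rangle-\langle\chi_t(1-X_t)f,h\rangle=2\langle f,\chi_th\rangle .
\]
These two contributions cancel in $Y$, and $1+X_t$ is self-adjoint.

Let $\Phi=\Delta_k^{2\theta}\varphi\in\V_k$. The polynomial $\varphi$ has degree at most $M-(\gamma-1)(k-1)$ in each variable. On the space of all polynomials with this degree bound, $Y$ is triangular with diagonal entries in $\{0,1,\dots,M\}$. Being self-adjoint, it is also diagonalizable. Therefore, if
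\begin{equation}
\varphi^{(0)}=\varphi,\qquad \varphi^{(j+1)}=(Y-j)\varphi^{(j)},\qquad\text{then}\qquad\varphi^{(M+1)}=0 .
\label{kill}
\end{equation}

Let $\Phi^{(j)}_i$ be the coefficient of $z^i$ in $\Delta_k^{2\theta}\varphi^{(j)}$. It is antisymmetric in $i_2,\dots,i_k$, and $\Phi^{(0)}_i=\Phi_i$ is antisymmetric in all its indices. On the torus, $\Delta_k^{2\theta}=\pm|\Delta_k|^{2\theta}\prod_sz_s^{\theta(k-1)}$. So, up to a fixed sign, $\Phi_i^{(j)}=\langle z^\beta,\varphi^{(j)}\rangle$ with $\beta_s=i_s-\theta(k-1)$. Moving $Y$ onto $z^\beta$ and using (\ref{Ymono}), we obtain
\begin{equation}
\Phi^{(j+1)}_i=(x_i-j)\,\Phi^{(j)}_i+\theta\!\!\sum_{t:\,i_t<i_1}\!\!\Phi^{(j)}_{X_ti}
+\theta\sum_{t\ge2}\operatorname{sgn}(i_1-i_t)\sum_{i'}\Phi^{(j)}_{i'},
\label{rec}
\end{equation}
where $i'$ is formed from $i$ as $\beta'$ was from $\beta$, and
\begin{equation}
x_i=i_1-\theta\,\#\{t:i_t>i_1\}.
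\end{equation}

Suppose that $P_m\Phi$ is known, and put $L=\theta(k-1)-p$. We compute $\Phi^{(j)}_i$ for all $j\le M+1$ and all $i$ with entries in $[L,m-1]$ and $i_2>\dots>i_k$. We take the $i$ in the order defined above, so that the two sums in (\ref{rec}) are already known when $i$ is reached. There are four cases.
\begin{enumerate}
\item[(a)] The entry $i_1$ equals another entry. Then $\Phi_i^{(0)}=0$.
\item[(b)] The entries are distinct and all at least $\theta(k-1)$. Then $\Phi^{(0)}_i$ is, up to sign, a coordinate of $P_m\Phi$.
\item[(c)] The entries are distinct, the least one is $i_1$, and $i_1<\theta(k-1)$. Then $x_i=i_1-\theta(k-1)<0$, so $x_i-j$ never vanishes. We start from $\Phi_i^{(M+1)}=0$, which holds by (\ref{kill}), and solve (\ref{rec}) \emph{backward} in $j$ down to $\Phi^{(0)}_i$.
\item[(d)] The entries are distinct, and the least one is $i_t<\theta(k-1)$ with $t\ge2$. Then $\Phi^{(0)}_i=-\Phi^{(0)}_{X_ti}$, which has already been found in case (c).
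\end{enumerate}
In the cases (a), (b) and (d) we run (\ref{rec}) forward in $j$. The whole procedure is linear in $P_m\Phi$. It recovers every coefficient $\Phi_i$ with entries in $[L,m-1]$.

Each $i$ requires $M+1$ uses of (\ref{rec}), which has $O(n^2)$ terms. There are $(m-L)\binom{m-L}{k-1}$ values of $i$, with $m-L=m-\theta(k-1)+p$. The cost is therefore within (\ref{costA}).

\subsection{The removal step}\label{sweep}

If $W(m,k-1)=0$ we take $\A=0$. We also take $\A=0$ if $W(m,k)=0$, for then the previous subsection shows that all the $\Phi_i$ with entries in $[L,m-1]$ vanish, and we are about to see that these determine $P_mT_{m-1}\Phi$.

The window of $W(m,k-1)$ starts at $\theta(k-2)=L+\eta$. If $\eta=0$, the coordinates of $P_mT_{m-1}\Phi$ are the $\Phi_{m-1,i_2,\dots,i_k}$ with indices in $[L,m-1]$, which have just been computed.

If $\eta=1$, we must first multiply by $\prod_t(u-z_t)=u^{k-1}\prod_t(1-z_t/u)$. This raises each exponent of $z_2,\dots,z_k$ by at most one, and the exponent of $u$ by at most $k-1$. So we need the $\Phi_i$ with $i_2,\dots,i_k\in[L,m-1]$ and $i_1\in[m-k,m-1]$. These are available too, because $W(m,k-1)\ne0$ implies $m-k\ge L$.

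The multiplication is done as follows. Expand in the Slater determinants of $z_2,\dots,z_k$, labeled by their sets $I$ of exponents. Multiplying by $\prod_t(1-z_t/u)$ amounts to the substitution $z^b\mapsto z^b-u^{-1}z^{b+1}$ for all $b$ in each determinant. We perform it for one value of $b$ at a time, in decreasing order of $b$. The step for $b$ affects only the sets with $b\in I$ and $b+1\notin I$. It adds $-u^{-1}$ times the coefficient of $I$ to the coefficient of the set in which $b$ is replaced by $b+1$. We call these $O(n)$ steps a \emph{sweep}. Exponents that reach $m$ are discarded. With $O(n)$ powers of $u$ present, a sweep costs $O(n^2)$ operations for each set $I$.

This defines $\A$ and proves (\ref{A}) and (\ref{costA}). The whole computation consists of steps that add a constant multiple of one variable to another. Running them in reverse order, with source and target exchanged, applies $\A^T$ at the same cost. This is the transposition principle \cite{bcs}.

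\subsection{The transfer matrix}

Let $v=P_{M+1}\Delta_n^{2\theta+1}$. By homogeneity, $v$ has a single nonzero coordinate, the one with $i_s=\theta(n-1)+n-s$. Up to sign, it is $1/n!$ times the torus average of $|\Delta_n|^{2\theta+2}$. By Dyson's constant term identity \cite{good}, its value is
\begin{equation}
\pm\frac{((\theta+1)n)!}{n!\,((\theta+1)!)^n}.
\label{dyson}
\end{equation}
The sign will not matter, since $v$ enters twice.

From (\ref{cT}) and (\ref{A}), for every $\mu_1\ge\dots\ge\mu_n$ in $[0,M]$,
\begin{equation}
c_\mu=\R\A^{\lambda_0}\,\R\A^{\lambda_1}\cdots\R\A^{\lambda_M}\,v .
\label{mps}
\end{equation}
The factor $\A^{\lambda_a}$ acts on the spaces $W(a+1,\cdot)$, and the result lies in the scalars $W(0,0)$.

The substitution $z_s\mapsto1/z_{n+1-s}$, followed by multiplication by $\prod_sz_s^M$, leaves $\Delta_n^\gamma$ unchanged. Hence $c_\mu$ is invariant under the reflection $\lambda_a\mapsto\lambda_{M-a}$. Applying (\ref{mps}) to the reflected partition and transposing,
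\begin{equation}
c_\mu=v^T\,(\A^T)^{\lambda_0}\R^T\,(\A^T)^{\lambda_1}\R^T\cdots(\A^T)^{\lambda_M}\R^T\,1 .
\label{mirror}
\end{equation}
Here $1\in W(0,0)$, and $(\A^T)^{\lambda_a}$ acts on the spaces $W(M+1-a,\cdot)$.

The occupations appear in the same order in (\ref{mps}) and (\ref{mirror}). We multiply the two expressions, insert the product in (\ref{sum}), and sum over each $\lambda_a$. This gives
\begin{equation}
Q_n=(1\otimes v^T)\,\mathcal T_0\mathcal T_1\cdots\mathcal T_M\,(v\otimes1),\qquad
\mathcal T_a=(\R\otimes1)\,e^{\,w_a\A\otimes\A^T}(1\otimes\R^T).
\label{transfer}
\end{equation}
The exponential is a polynomial of degree at most $n$, and it acts on $\bigoplus_kW(a+1,k)\otimes W(M+1-a,n-k)$.

\subsection{The number of operations}

The reason for using two different products is that one window is short whenever the other is long. Every space that occurs in (\ref{transfer}) is of the form $W(m,k)\otimes W(m',n-k)$ with $m+m'\le M+2$. The lengths $l$ and $l'$ of the two windows satisfy
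\begin{equation}
l+l'\le\gamma(n-1)+2-\theta(n-2)=(p+1)n+1-\eta .
\end{equation}
If neither factor is zero, Vandermonde's convolution gives
\begin{equation}
\binom lk\binom{l'}{n-k}\le\binom{(p+1)n+1}{n}=O(\Lambda_p^n).
\label{key}
\end{equation}
In the last step we used $\binom Nj\le p^j(1+1/p)^N$.

To apply $\A\otimes\A^T$ from the sector $k$ to the sector $k-1$, we apply $\A\otimes1$ and then $1\otimes\A^T$. Transitions that involve a zero space are skipped. By (\ref{costA}), the first step costs
\[
O\bigg(n^4\binom{l+p}{k-1}\binom{l'}{n-k}\bigg)=O\bigg(n^4\binom{(p+1)n+p+1}{n-1}\bigg)=O(n^4\Lambda_p^n).
\]
The second step obeys the same bound, with the window lengths of the sector $k-1$. There are $O(n)$ orbitals, $O(n)$ terms in each exponential and $O(n)$ sectors. We conclude that \emph{$Q_n$ is computed exactly by (\ref{transfer}) in $O(n^7\Lambda_p^n)$ operations.}

Apart from the moments and (\ref{dyson}), the constants used are integers of size $O(n)$ and their reciprocals. Any chain of dependent operations has polynomial length. For rational moments the numbers therefore have polynomially many digits, and the bit cost has the same exponential rate.

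The mean occupations $w_a\,\partial\ln Q_n/\partial w_a$ determine the density profile. They follow by interpolation at the same rate, because $Q_n$ is a polynomial of degree at most $n$ in each $w_a$.

\section{The special cases $\Gamma=4$ and $\Gamma=8$}\label{special}

For these two couplings the second factor of $c_\mu^2$ can be handled at polynomial cost. The approach follows Brand and Pratt \cite{bp}, who differentiate a Hankel determinant along a circuit that multiplies only by single variables. At $\Gamma=4$, $Q_n$ is the apolar product of two Hankel determinants, and their theorem applies directly. The argument below also covers $\Gamma=8$.

We now use the whole space $\V_k$, and represent $\Phi$ by the Slater coefficients of $\varphi$. The degree of $\varphi$ is at most $\gamma(n-k)+k-1$ in each variable, so $\dim\V_k=\binom{\gamma(n-k)+k}{k}$. Let $\xi>1$ be the root of $\xi^{-1}+\xi^{-\gamma}=1$. Keeping one term in the binomial expansion of $(\xi^{-1}+\xi^{-\gamma})^{\gamma(n-k)+k}=1$, we get
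\begin{equation}
\dim\V_k\le\xi^{\gamma n},\qquad \xi^\gamma<2.62\ \ (\gamma=2),\qquad\xi^\gamma<3.63\ \ (\gamma=4).
\end{equation}
In terms of $\varphi$, the definition (\ref{T}) multiplies $\varphi(u,z_2,\dots,z_k)$ by $\prod_t(u-z_t)^{\gamma-1}$. All the vectors $T_a\Phi$ are thus obtained by $\gamma-1$ sweeps, in $O(n^2\xi^{\gamma n})$ operations.

For even $\gamma$ the polynomial $\Delta_k^\eta\Phi$ is symmetric, so the operators $U_a=w_aT_a$ commute. By (\ref{sum}) and (\ref{cT}),
\begin{equation}
Q_n=\frac1{n!}\sum_ic_i\,U_{i_1}\cdots U_{i_n}\,\Delta_n^{\gamma-1}.
\label{QU}
\end{equation}
The operator in (\ref{QU}) is obtained from $\Delta_n^\gamma/n!$ by replacing each $z_s^a$ with $U_a$.

For $\gamma=2$, expand the two determinants in $\Delta_n^2$. For $\gamma=4$, use the classical confluent form of $\Delta_n^4$ \cite{debruijn}: it is the coefficient of $e_0\wedge\dots\wedge e_{2n-1}$ in the exterior product over $s$ of the two-forms $\sum_{a<b}(b-a)z_s^{a+b-1}e_a\wedge e_b$. The replacement gives
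\begin{align}
Q_n&=\det\big[U_{a+b}\big]_{a,b=0}^{n-1}\ \Delta_n&&(\Gamma=4),\label{det}\\
Q_n&=\operatorname{Pf}\big[(b-a)U_{a+b-1}\big]_{a,b=0}^{2n-1}\ \Delta_n^3&&(\Gamma=8).\label{pf}
\end{align}

We evaluate these with the Faddeev--LeVerrier recursion, whose Pfaffian version can be found in \cite{baer}. For (\ref{det}), let $H$ be the displayed matrix and let $\nu=1$. For (\ref{pf}), let $H$ be $\Omega^{-1}$ times the displayed matrix, where $\Omega$ is the standard antisymmetric matrix with Pfaffian one, and let $\nu=1/2$. In both cases the required operator is the coefficient $f_n$ of
\[
f(x)=\det(1+xH)^\nu=\sum_jf_jx^j .
\]
Put $G(x)=f(x)(1+xH)^{-1}=\sum_jG_jx^j$. Then $f'=\nu\operatorname{tr}(HG)$ and $(1+xH)G=f$, that is,
\begin{equation}
G_0=1,\qquad f_j=\frac\nu j\operatorname{tr}(HG_{j-1}),\qquad G_j=f_j-HG_{j-1}.
\label{FL}
\end{equation}
This recursion multiplies only by entries of $H$. It is therefore enough to store the $O(n^2)$ vectors of $\V_{n-j}$ obtained by applying the entries of $G_j$ to $\Delta_n^{\gamma-1}$. Each of the $n$ steps applies the $U_a$ to these vectors and forms a matrix product, at a cost $O(n^4\xi^{\gamma n})$. The total is $O(n^5\xi^{\gamma n})$, as announced.

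\section{A Worked Example}

We illustrate each construction in the smallest case where it has some content.

For the link, take $\gamma=2$ and $n=3$. The unknowns are $c_{420}$, $c_{411}$, $c_{330}$, $c_{321}$ and $c_{222}$. Let $S_a$ be the form (\ref{S}) with $P=1$ and with the third index equal to $a$. In particular,
\[
S_4=2c_{420}+c_{411},\qquad S_1=2c_{411}+2c_{321}.
\]
For $s=1$ and $\rho=(3,2,1)$ we have $m=1$, so only $j=(0,0)$ contributes to (\ref{ES}). Here $B(x)=x+1$, and (\ref{block}) gives $\mathcal S_2=S_1/2$ and $\mathcal S_3=S_4$. Then
\[
E_1(3,2,1)=-\tfrac12S_1-S_4=-c_{321}-2c_{411}-2c_{420},
\]
in agreement with (\ref{E}).

For the third method, take $\gamma=3$ and $n=2$, so that $\theta=1$, $\eta=0$ and $M=3$. The only nonzero coordinate of $v$ is $\Phi_{21}=-3$. The coefficient $\Phi_{30}$ lies outside the window. Equation (\ref{rec}) reads
\[
\Phi^{(j+1)}_{12}=-j\,\Phi^{(j)}_{12},\qquad
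\Phi^{(j+1)}_{21}=(2-j)\Phi^{(j)}_{21}+\Phi^{(j)}_{12},\qquad
\Phi^{(j+1)}_{03}=-(1+j)\Phi^{(j)}_{03}-\Phi^{(j)}_{12}-\Phi^{(j)}_{21}.
\]
We run the first two forward, and the third backward from $\Phi^{(4)}_{03}=0$:
\begin{center}
\begin{tabular}{|c|ccccc|}
\hline
$j$ & 0 & 1 & 2 & 3 & 4\\
\hline
$\Phi^{(j)}_{12}$ & $3$ & $0$ & $0$ & $0$ & $0$\\
$\Phi^{(j)}_{21}$ & $-3$ & $-3$ & $-3$ & $0$ & $0$\\
$\Phi^{(j)}_{03}$ & $-1$ & $1$ & $1$ & $0$ & $0$\\
\hline
\end{tabular}
\end{center}
Hence $\Phi_{30}=1$ and $Q_2=w_0w_3+9w_1w_2$. The root coefficient has been recovered from the most compact one, which is the opposite direction to that of the Jack recurrence.

Finally, for $\Gamma=8$ and $n=2$, the Pfaffian (\ref{pf}) is $U_0U_4-4U_1U_3+3U_2^2$. Acting on $\Delta_2^3$ it gives $Q_2=w_0w_4+16w_1w_3+18w_2^2$, which is (\ref{sum}) for the coefficients $1$, $-4$, $6$ of $(z_1-z_2)^4$.

\section{Concluding Remarks}

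We have shown that the Jack recurrence and \v{S}amaj's relations are related by an explicit linear transformation for all $\gamma$ and $n$, which answers the question raised in \cite{mt}. We have also shown that the common sum produced by the two methods need not be carried out term by term. At every even coupling $\Gamma\ge4$, the transfer matrix (\ref{transfer}) evaluates it with exponentially fewer operations than it has terms. At $\Gamma=4$ and $8$, the formulas (\ref{det}) and (\ref{pf}) bring the cost close to the square root of the number of terms.

These bounds are asymptotic, and we report no implementation. The polynomial factors are large and have not been optimized, so we do not know from which $n$ the new methods are faster in practice. The cost is still exponential, and the results do not give the thermodynamic limit. It would be interesting to know whether a cost near the square root can be reached at other couplings, in particular at $\Gamma=6$.

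\begin{thebibliography}{99}
\bibitem{jancovici} B. Jancovici, Phys. Rev. Lett. \textbf{46}, 386 (1981).
\bibitem{bh} B. A. Bernevig and F. D. M. Haldane, Phys. Rev. Lett. \textbf{100}, 246802 (2008).
\bibitem{br} B. A. Bernevig and N. Regnault, Phys. Rev. Lett. \textbf{103}, 206801 (2009).
\bibitem{tf} G. T\'ellez and P. J. Forrester, Expanded Vandermonde powers and sum rules for the two-dimensional one-component plasma, arXiv:1204.6003.
\bibitem{sp} L. \v{S}amaj and J. K. Percus, J. Stat. Phys. \textbf{80}, 811 (1995).
\bibitem{samaj} L. \v{S}amaj, Is the two-dimensional one-component plasma exactly solvable?, arXiv:cond-mat/0402027.
\bibitem{mt} J. A. Mora Grimaldo and G. T\'ellez, Relations among two methods for computing the partition function of the two-dimensional one-component plasma, arXiv:1503.06248.
\bibitem{hcrb} M. Hermanns, A. Chandran, N. Regnault and B. A. Bernevig, Haldane statistics in the finite size entanglement spectra of $1/m$ FQH states, arXiv:1009.4199.
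\bibitem{dmer} A. Di Gioacchino, L. G. Molinari, V. Erba and P. Rotondo, Unified Fock space representation of fractional quantum Hall states, arXiv:1705.07073.
\bibitem{cs} L. Chen and A. Seidel, Algebraic approach to the study of zero modes of Haldane pseudopotentials, arXiv:1409.3569.
\bibitem{zm} M. P. Zaletel and R. S. K. Mong, Exact matrix product states for quantum Hall wave functions, arXiv:1208.4862.
\bibitem{sw} S. Schraven and S. Warzel, Fractional quantum Hall states: infinite matrix product representation and its implications, arXiv:2601.12165.
\bibitem{bp} C. Brand and K. Pratt, An algorithmic method of partial derivatives, arXiv:2005.05143.
\bibitem{macdonald} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed. (Oxford University Press, 1995).
\bibitem{dgil} P. Di Francesco, M. Gaudin, C. Itzykson and F. Lesage, Laughlin's wave functions, Coulomb gases and expansions of the discriminant, arXiv:hep-th/9401163.
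\bibitem{stanley} R. P. Stanley, Ann. New York Acad. Sci. \textbf{576}, 500 (1989).
\bibitem{djo} C. F. Dunkl, M. F. E. de Jeu and E. M. Opdam, Trans. Amer. Math. Soc. \textbf{346}, 237 (1994).
\bibitem{heckman} G. J. Heckman, Invent. Math. \textbf{103}, 341 (1991).
\bibitem{cherednik} I. Cherednik, Invent. Math. \textbf{106}, 411 (1991).
\bibitem{bcs} P. B\"urgisser, M. Clausen and M. A. Shokrollahi, \emph{Algebraic Complexity Theory} (Springer, 1997), Chapter 13.
\bibitem{good} I. J. Good, J. Math. Phys. \textbf{11}, 1884 (1970).
\bibitem{debruijn} N. G. de Bruijn, J. Indian Math. Soc. \textbf{19}, 133 (1955).
\bibitem{baer} C. B\"ar, Linear Algebra Appl. \textbf{630}, 39 (2021).
\end{thebibliography}

\end{document}
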